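\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Rm}{\mathrm{Rm}}

\begin{document}

\title[Singularity type of the K\"ahler-Ricci flow]{A barrier for the infinite-time singularity type of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that all long time solutions of the K\"ahler-Ricci flow on a compact K\"ahler manifold have the same singularity type. This is a theorem of Y. Zhang when the canonical line bundle is semi-ample, and of Wondo and Z. Zhang when it is nef. One explicit barrier compares two solutions from both sides, and every estimate follows from the maximum principle for the linear heat equation.
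\end{abstract}

\maketitle

\section{Introduction}
This note concerns the curvature of the K\"ahler-Ricci flow at large times. Let $X$ be a compact K\"ahler manifold of dimension $n$ whose canonical line bundle $K_X$ is nef, as it is when $K_X$ is semi-ample. By \cite{C,Ts,TZ}, each K\"ahler metric on $X$ is the initial value of a unique smooth solution $\eta(s)$, $s\in[0,\infty)$, of the normalized flow
\begin{equation}\label{nkrf}
\partial_s\eta=-\Ric(\eta)-\eta.
\end{equation}
In Hamilton's terminology \cite{Ha}, $\eta$ is of type III when
$$\sup_{X\times[0,\infty)}|\Rm(\eta(s))|_{\eta(s)}<\infty,$$
and of type IIb otherwise.

For semi-ample $K_X$, Tosatti and Y.G. Zhang \cite{ToZ} determined the type in most cases, and the answer depended only on $X$. (The classification has recently been completed for projective $X$ and for threefolds \cite{Zh26}.) Tosatti \cite[Conjecture 6.7]{To} conjectured that the type always depends only on $X$. This was proved by Y. Zhang \cite[Theorem 1.4]{Zh} for semi-ample $K_X$, and then by Wondo and Z. Zhang \cite{WZ} in general.

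\begin{thm}[\cite{Zh,WZ}]\label{main0}
Let $X$ be a compact K\"ahler manifold with $K_X$ semi-ample or, more generally, nef. Then either all solutions of \eqref{nkrf} on $X$ are of type \textup{III}, or all are of type \textup{IIb}.
\end{thm}

Our purpose is to give a simpler proof. As in \cite{Zh,WZ}, we show that an arbitrary solution $\omega$ is uniformly equivalent to a given type III solution $\tilde\omega$, and then bound its curvature. Both papers obtain the equivalence from the Schwarz lemma only after bounding a K\"ahler potential and its time derivative from above and below. In \cite{Zh}, and in its local version \cite{FZ}, these four bounds are quoted from \cite{ST,Zz} and rest on pluripotential theory. In \cite{WZ} they are proved one at a time, using three Monge-Amp\`ere equations.

Three of these four preliminary bounds turn out to be unnecessary. Pass to the unnormalized flow and scale so that $\tilde\omega(0)\le\omega(0)$. If $\mu_1,\dots,\mu_n$ are the eigenvalues of $\tilde\omega$ with respect to $\omega$, then
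\begin{equation}\label{idea}
(\partial_t-\Delta_\omega)\left(nt+\int_0^t\log\frac{\omega^n}{\tilde\omega^n}\,d\tau\right)\ge\sum_{i=1}^n(\mu_i-\log\mu_i).
\end{equation}
The right side dominates every term in the evolution inequalities for $t\log\tr_\omega\tilde\omega$ and for $t\log(\omega^n/\tilde\omega^n)$. So the function on the left is a barrier for both, and an upper bound for it gives both halves of the equivalence at once. That upper bound comes from \eqref{idea} again, applied to another pair of solutions. One more test function then bounds the curvature of $\omega$, with no intermediate $C^3$ bound. Each step uses only that a subsolution of the heat equation which starts at zero stays nonpositive. The resulting constants depend only on $n$, the curvature bound of $\tilde\omega$ and the ratio of the initial metrics; see Theorem \ref{main}.

Several ingredients are borrowed. Bounding the potential by comparison with a rescaled copy of $\tilde\omega$ is an idea of Wondo and Z. Zhang \cite{WZ}. Test functions of the form $t\log\tr-C\varphi$ are familiar from smoothing estimates \cite{GZ,DL}, and the properness of $\mu-\log\mu$ from second order estimates \cite{SW}. The last step is a condensed form of the Calabi-type argument of \cite{Zh}, which follows \cite{PSS,SW}. We weight it in time as in \cite{ShW} and in Chau--Lee \cite{CL}, where short time estimates like those of Theorem \ref{main} are proved relative to a fixed metric.

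Section \ref{apriori} contains the standard local formulas that we need, Section \ref{proof} the proof of Theorem \ref{main0}, and Section \ref{ex} two illustrations of the estimates.

\section{Properties of the K\"ahler-Ricci flow}\label{apriori}
If $\eta$ solves \eqref{nkrf}, then $\omega(t)=(1+t)\eta(\log(1+t))$ solves
\begin{equation}\label{krf}
\partial_t\omega=-\Ric(\omega),\qquad t\in[0,\infty),
\end{equation}
and $|\Rm(\eta)|_\eta=(1+t)|\Rm(\omega)|_\omega$. The curvature is bounded on $X\times[0,1]$, so type III means that $t|\Rm(\omega)|_\omega$ is bounded. The rescaling $\omega(t)\mapsto\lambda\omega(t/\lambda)$, $\lambda>0$, preserves both \eqref{krf} and this bound.

Write $\Delta_\omega=\tr_\omega\ddb$ and $\Box=\partial_t-\Delta_\omega$. By the \emph{maximum principle} we always mean the following statement about smooth functions on $X\times[0,\infty)$: if $Q=Q'$ at $t=0$ and $\Box Q\le\Box Q'$ for $t>0$, then $Q\le Q'$.

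Norms, covariant derivatives and curvatures refer to $\omega$ unless marked otherwise, and $|D\Rm|^2=|\nabla\Rm|^2+|\overline\nabla\Rm|^2$. We quote Hamilton's pointwise inequalities \cite[Section 7]{Ha} (see also \cite{SW}): along \eqref{krf}, for some $c=c(n)>0$,
\begin{equation}\label{ham}
\Box|\Rm|^2\le-|D\Rm|^2+c|\Rm|^3,\qquad \Box|D\Rm|^2\le c|\Rm|\,|D\Rm|^2.
\end{equation}

For two solutions $\omega,\tilde\omega$ of \eqref{krf}, put
$$F=\log\frac{\omega^n}{\tilde\omega^n},\qquad T=\tr_\omega\tilde\omega,\qquad \Psi_{ip}^k=\Gamma_{ip}^k-\tilde\Gamma_{ip}^k,$$
$$S=|\Psi|^2,\qquad N=g^{\bar ji}g^{\bar qp}\tilde g_{k\bar l}\Psi_{ip}^k\overline{\Psi_{jq}^l}.$$
Since $R_{i\bar bp}{}^k=-\partial_{\bar b}\Gamma_{ip}^k$, we have
\begin{equation}\label{dbar}
\nabla_{\bar b}\Psi_{ip}^k=\tilde R_{i\bar bp}{}^k-R_{i\bar bp}{}^k.
\end{equation}
The next formulas are well known \cite{Y,PSS,SW,Zh}. We include the computations.

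\begin{lem}\label{evol}
Let $B_{ip}^k=\tilde\nabla_i\tilde R_p{}^k-g^{\bar ba}\nabla_a\tilde R_{i\bar bp}{}^k$, and let $\tilde R=\tr_{\tilde\omega}\Ric(\tilde\omega)$. Then
\begin{align}
\Box F&=\tilde R-\tr_\omega\Ric(\tilde\omega),\label{evF}\\
\Box T&=g^{\bar ji}g^{\bar qp}\tilde R_{i\bar jp\bar q}-\tr_\omega\Ric(\tilde\omega)-N,\qquad |\partial T|^2\le TN,\label{evT}\\
\Box S&=2\operatorname{Re}\langle B,\Psi\rangle-|\nabla\Psi|^2-|\overline\nabla\Psi|^2.\label{evS}
\end{align}
\end{lem}

\begin{proof}
We have $\partial_tF=\tilde R-R$ and $\ddb F=\Ric(\tilde\omega)-\Ric(\omega)$, which give \eqref{evF}.

At a given point and time, take normal coordinates for $\omega$ with $\tilde g_{p\bar q}=\mu_p\delta_{pq}$. There $\partial_tg^{\bar qp}=R^{\bar qp}=g^{\bar ji}\partial_i\partial_{\bar j}g^{\bar qp}$, so $\Box T=g^{\bar qp}(\partial_t-g^{\bar ji}\partial_i\partial_{\bar j})\tilde g_{p\bar q}$. The identity in \eqref{evT} follows from
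$$\partial_t\tilde g_{p\bar q}=-\tilde R_{p\bar q},\qquad \partial_i\partial_{\bar j}\tilde g_{p\bar q}=-\tilde R_{i\bar jp\bar q}+\tilde g_{k\bar l}\Psi_{ip}^k\overline{\Psi_{jq}^l}.$$
Also $\partial_iT=-\sum_p\mu_p\Psi_{ip}^p$, so $|\partial T|^2\le T\sum_{i,p}\mu_p|\Psi_{ip}^p|^2\le TN$ by Cauchy-Schwarz.

Let $L=g^{\bar ba}\nabla_a\nabla_{\bar b}$. Then
$$\Box|\Psi|^2=2\operatorname{Re}\langle(\partial_t-L)\Psi,\Psi\rangle-|\nabla\Psi|^2-|\overline\nabla\Psi|^2.$$
Indeed, commuting $\nabla_a$ and $\nabla_{\bar b}$ in $\Delta_\omega|\Psi|^2$ produces one Ricci term for each index of $\Psi$, with sign $+$ for a lower index and $-$ for the upper one, and differentiating the metric in $\partial_t|\Psi|^2$ produces the same terms. Now $\partial_t\Psi_{ip}^k=\tilde\nabla_i\tilde R_p{}^k-\nabla_iR_p{}^k$, while \eqref{dbar} and the Bianchi identity give $L\Psi_{ip}^k=g^{\bar ba}\nabla_a\tilde R_{i\bar bp}{}^k-\nabla_iR_p{}^k$. Thus $(\partial_t-L)\Psi=B$, which proves \eqref{evS}.
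\end{proof}

\section{Proof of Theorem \ref{main0}}\label{proof}
Suppose that $X$ carries a type III solution $\tilde\omega$ of \eqref{krf}, and let $\omega$ be any solution. Since $X$ is compact, we may rescale $\tilde\omega$ so that $\tilde\omega(0)\le\omega(0)\le A\tilde\omega(0)$ for some $A\ge1$. Theorem \ref{main0} is therefore a consequence of the following estimate.

\begin{thm}\label{main}
Let $\omega,\tilde\omega$ solve \eqref{krf} on a compact K\"ahler manifold $X$ of dimension $n$. Assume that
$$t|\Rm(\tilde\omega)|_{\tilde\omega}\le K\quad\text{on }X\times[0,\infty),\qquad \tilde\omega(0)\le\omega(0)\le A\tilde\omega(0).$$
Then there is $C=C(n,K,A)$ such that, on $X\times[0,\infty)$,
$$C^{-1}\tilde\omega\le\omega\le C\tilde\omega,\qquad t|\Rm(\omega)|_\omega\le C.$$
\end{thm}

\begin{proof}
All constants below depend only on $n,K,A$, and $C$ may change from line to line.

\medskip
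\noindent\emph{Step 1: the barrier.} Let $\mu_i$ be the eigenvalues of $\tilde\omega$ with respect to $\omega$, and set
$$u=\int_0^tF\,d\tau,\qquad E=T+F=\sum_i(\mu_i-\log\mu_i).$$
Since $T>0$, and $\mu-\log\mu\ge\max\{1,\mu/2\}$ for all $\mu>0$,
\begin{equation}\label{E}
n\le E,\qquad T\le2E,\qquad F\le E.
\end{equation}
Integrating $\ddb F=\partial_t(\omega-\tilde\omega)$ in time gives
$$\ddb u=\omega-\tilde\omega-(\omega(0)-\tilde\omega(0))\le\omega-\tilde\omega.$$
Hence $\Delta_\omega u\le n-T$, and we obtain \eqref{idea}:
\begin{equation}\label{barrier}
\Box(u+nt)\ge E.
\end{equation}
In particular $\Box u\ge0$, so $u\ge0$ by the maximum principle.

So far we have used only that the two initial metrics are ordered. The solution $\hat\omega(t)=A\tilde\omega(t/A)$ satisfies $\omega(0)\le\hat\omega(0)$, so the same argument for the pair $(\hat\omega,\omega)$ gives $\int_0^t\log(\hat\omega^n/\omega^n)\,d\tau\ge0$. Moreover, $\partial_t\log\tilde\omega^n=-\tilde R$ and $t\tilde R\le C(n)K$, so
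$$\log\frac{\hat\omega(t)^n}{\tilde\omega(t)^n}=n\log A+\int_{t/A}^t\tilde R\,d\tau\le C_0\log A,\qquad C_0=C_0(n,K).$$
Therefore
\begin{equation}\label{upper}
u=\int_0^t\log\frac{\hat\omega^n}{\tilde\omega^n}\,d\tau-\int_0^t\log\frac{\hat\omega^n}{\omega^n}\,d\tau\le C_0t\log A.
\end{equation}

\medskip
\noindent\emph{Step 2: equivalence of the metrics.} Let $P$ be either $F$ or $\log T$. As $\Box\log T=\Box T/T+|\partial T|^2/T^2$, the formulas \eqref{evF}, \eqref{evT} and the curvature bound of $\tilde\omega$ give $t\,\Box P\le C(1+T)$ in both cases. By \eqref{E} and \eqref{barrier},
$$\Box(tP)\le P+C(1+T)\le C_1E\le C_1\Box(u+nt).$$
The maximum principle and \eqref{upper} yield $tP\le C_1(u+nt)\le Ct$. Thus $\sum_i\mu_i=T\le e^C$ and $\prod_i\mu_i=e^{-F}\ge e^{-C}$. Each $\mu_i$ is then bounded above and away from zero, that is,
\begin{equation}\label{equiv}
C^{-1}\tilde\omega\le\omega\le C\tilde\omega.
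\end{equation}

\medskip
\noindent\emph{Step 3: the curvature.} We first recall the proof of Shi's estimate \cite{Sh} for $\tilde\omega$. With $\beta=4+cK$ and all operators and norms taken with respect to $\tilde\omega$, \eqref{ham} gives
$$\tilde\Box\left(t^4|\tilde D\Rm(\tilde\omega)|^2+\beta t^3|\Rm(\tilde\omega)|^2\right)\le\beta(3K^2+cK^3).$$
So $t^4|\tilde D\Rm(\tilde\omega)|^2\le Ct$ by the maximum principle. Since $\nabla-\tilde\nabla$ acts by contraction with $\Psi$, this and \eqref{equiv} give
\begin{equation}\label{B}
|B|\le C\big(t^{-3/2}+t^{-1}\sqrt S\big),\quad\text{and so}\quad t^2|B|\sqrt S\le C(1+tS).
\end{equation}

Consider the smooth function $\rho=(1+t^2|\Rm(\omega)|^2)^{1/2}$. From
$$2\rho|\partial\rho|\le t^2|\Rm|\big(|\nabla\Rm|+|\overline\nabla\Rm|\big)$$
we get $2|\partial\rho|^2\le t^2|D\Rm|^2$. Hence, by \eqref{ham},
\begin{equation}\label{rho}
2t\rho\,\Box\rho=t\,\Box(\rho^2)+2t|\partial\rho|^2\le2\rho^2+c\rho^3.
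\end{equation}
By \eqref{dbar} and \eqref{equiv} we also have $t^2|\overline\nabla\Psi|^2\ge\frac12\rho^2-C$ and $N\ge C^{-1}S$. With these two bounds and \eqref{B}, the formulas \eqref{rho}, \eqref{evS} and \eqref{evT} give, in this order and for one constant $M\ge1$,
\begin{align*}
\Box(t\rho)&\le M\rho^2,\\
\Box(t^2S)&\le M+MtS-\tfrac12\rho^2,\\
\Box(tT)&\le M-M^{-1}tS.
\end{align*}
In the following sum the terms in $\rho^2$ and $tS$ cancel:
$$\Box\left(t\rho+2Mt^2S+2M^3tT\right)\le2M^2+2M^4\le4M^4.$$
The function in parentheses vanishes at $t=0$, so it is at most $4M^4t$. Its three terms are nonnegative, and we conclude that $t|\Rm(\omega)|\le\rho\le4M^4$.
\end{proof}

\section{Examples}\label{ex}
The first example is taken from \cite[Section 4]{Zh}. Theorem \ref{main} adds uniformity to it.

\begin{exmp}
Let $X=Y\times Z$, where $(Y,\omega_Y)$ and $(Z,\omega_Z)$ are compact K\"ahler manifolds with $\Ric(\omega_Y)=0$ and $\Ric(\omega_Z)=-\omega_Z$. One of the factors may be a point. Then $\tilde\omega(t)=\omega_Y+(1+t)\omega_Z$ solves \eqref{krf}, and
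$$|\Rm(\tilde\omega)|^2_{\tilde\omega}=|\Rm(\omega_Y)|^2_{\omega_Y}+(1+t)^{-2}|\Rm(\omega_Z)|^2_{\omega_Z}.$$
So all solutions on $X$ are of type III if $\omega_Y$ is flat, and all are of type IIb if it is not. In the flat case we may take $K=\sup_Z|\Rm(\omega_Z)|_{\omega_Z}$. One bound $|\Rm(\omega)|\le C(n,K,A)/t$ then holds for all initial metrics between $\tilde\omega(0)$ and $A\tilde\omega(0)$, however large their curvature and however small the injectivity radius of $Y$.
\end{exmp}

The second example applies the barrier to nearby initial metrics.

\begin{exmp}
In Theorem \ref{main} suppose that $1<A\le2$, and put $\varepsilon=\sqrt{\log A}$. We claim that the two solutions stay close for all time:
$$|\omega-\tilde\omega|_\omega^2\le C(n,K)\,\varepsilon.$$
By \eqref{equiv} with $A=2$, the function $E-n=\sum_i(\mu_i-1-\log\mu_i)$ is comparable to $|\omega-\tilde\omega|_\omega^2$, with constants depending only on $n,K$. The curvature terms in \eqref{evF} and \eqref{evT} are $(\tilde g^{\bar ji}-g^{\bar ji})\tilde R_{i\bar j}$ and $g^{\bar ji}(g^{\bar qp}-\tilde g^{\bar qp})\tilde R_{i\bar jp\bar q}$. So for $P=F$ and for $P=\log(T/n)$, using \eqref{barrier},
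$$\Box(tP)\le C\sqrt{E-n}\le C\left(\varepsilon+\varepsilon^{-1}(E-n)\right)\le C\,\Box(\varepsilon t+\varepsilon^{-1}u).$$
The maximum principle and \eqref{upper} give $P\le C\varepsilon$. Hence $E-n=(T-n)+F\le C\varepsilon$, which proves the claim.
\end{exmp}

\end{document}
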